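\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\stmt}[1]{\par\medskip\noindent\refstepcounter{subsection}%
  \textbf{\thesubsection.} \emph{#1. ---} }
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{subsection}%
  \textbf{\thesubsection. #1.} }
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Build}{\mathrm{Build}_X(\cA)}
\newcommand{\Compat}{\mathrm{Compat}_X(\cA)}
\newcommand{\Cov}{S_3\mathrm{Cov}_X(\cA)}

\begin{document}
\pagestyle{plain}
\title{$S_3$-covers and Traceless Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

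\begin{abstract}
We give a short proof of Easton's description of flat $S_3$-covers by building data. Once the data are read as traceless $2\times2$ matrices, the Cayley--Hamilton identity replaces the elimination of structure constants. The proof also shows exactly which degenerate data must be excluded from the original construction.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group whose order is invertible on a Noetherian scheme $X$. A flat $G$-cover of $X$ is the relative spectrum of a finite locally free $\Oh_X$-algebra on which $G$ acts faithfully with invariants $\Oh_X$. Representation theory describes the underlying module, so the real problem is to decide which equivariant multiplications on that module are associative. Pardini \cite{pardini} studied this problem for abelian groups, and Miranda \cite{miranda} solved its analogue for triple covers.

Easton \cite{easton} treated $G=S_3$. His proof expands all products in a basis, works through twenty-seven equations among the structure constants, and then finds a basis-free expression for each resulting formula. Tonini \cite{thesis,tonini} recovered and extended the result while describing the whole stack of $S_3$-covers. He passes to the group scheme $\mu_3\rtimes\mathbb{Z}/2\mathbb{Z}$ by means of a bitorsor, expresses associativity by five diagrams, and analyzes the corresponding local equations in eleven variables. Over smooth varieties, Catanese and Perroni \cite{cp} describe all dihedral covers by divisorial sheaves on the intermediate double cover.

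The proof given here solves no equations in coordinates and quotes no structure theorem for covers. Associativity yields three identities among $2\times2$ matrices. For an integral cover these force the matrices to be traceless, and for traceless matrices they imply the rest of associativity. The rule $ST+TS=\tr(ST)$ then turns them into Easton's conditions. In outline the result is as follows; the precise version is Theorem \ref{main}.

\stmt{Main Theorem}{\em Let $X$ be an integral Noetherian scheme on which $6$ is invertible. Every integral flat $S_3$-cover of $X$ is built from an invertible sheaf $\cL$, a locally free sheaf $\cE'$ of rank $2$, and the following data:
\begin{itemize}
\item[(i)] traceless endomorphisms $\phi_l$ of $\cE'$, linear in $l\in\cL$;
\item[(ii)] traceless endomorphisms $\psi_x$ of $\cE'$, linear in $x\in\cE'$, with $\psi_xy=\psi_yx$;
\item[(iii)] a linear map $\Xi:\bigwedge^2\cE'\to\cL$.
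\end{itemize}
Such data build a flat $S_3$-cover if and only if
\[
\tr(\phi_l\psi_x)=0\qquad\text{and}\qquad
\tfrac32(\psi_y\psi_x-\psi_x\psi_y)=\phi_{\Xi(x\wedge y)}.
\]
If $\det\phi$ is not identically zero, it is enough for the second equation to hold after multiplying by $\phi$ and taking the trace.}
\medskip

The conditions in \cite{easton} are those of the last sentence, but they are imposed there with no hypothesis on $\det\phi$. That hypothesis holds for every integral cover. Without it, the algebra constructed in \cite{easton} can fail to be associative (Remark \ref{example}). We therefore prove the theorem, with Easton's own maps, for exactly the data for which it is true. Corollary \ref{verbatim} then gives the existence statement \cite[Theorem 4.14]{easton} as printed. All references to \cite{easton} are to the preprint of April 2008.

Our contribution is the argument, not the classification. The graded table \eqref{graded}, the sorting of the associative law by degree, and the formula \eqref{p} are found in Tonini's work \cite[\S2]{tonini}; he also describes the main component by five quadrics, where \cite{easton} has three equations. The dictionary between traceless maps $\psi$ and binary cubic forms is Miranda's \cite[Prop.~3.3]{miranda}. Describing a module over a double cover by a traceless matrix is classical; see \cite[\S3]{cp}. We prove whatever we use of these ideas.

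\section{Preliminary Analysis}\label{prelim}

Write $S_3=\langle\sigma,\tau\mid\sigma^3=\tau^2=1,\ \tau\sigma=\sigma^2\tau\rangle$ and put $\rho=\tau\sigma$, so that $\tau=\sigma\rho$. Let $R$ be a domain in which $6$ is invertible and let $X$ be an integral Noetherian $R$-scheme. We fix
\[
\cA=\Oh_X\oplus\cL\oplus\cE,
\]
where $\cL$ is invertible with the sign action, and $\cE$ is locally free of rank $4$ with an $S_3$-action satisfying $1+\sigma+\sigma^2=0$. These are the hypotheses of \cite[Theorem 4.14]{easton}. (The structure sheaf of any integral flat $S_3$-cover has this form, by the normal basis theorem at the generic point.) A \emph{multiplication} on $\cA$ will mean a commutative, equivariant, $\Oh_X$-bilinear product with unit $1\in\Oh_X$. It need not be associative.

As in \cite{easton}, let $\cE'\subset\cE$ be the image of
\[
e_{31}=\tfrac13(1-\sigma+\sigma\tau-\sigma^2\tau)=\tfrac13(1-\rho)(1-\sigma).
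\]
Since $(1-\sigma)(1-\sigma^2)=3$ on $\cE$, this is the direct summand $(1-\rho)\cE$. Until Section \ref{global} we work on a nonempty affine open $\Spec B$ where $\cL$ and $\cE'$ are free, and write $A,L,E,E'$ for the modules of sections.

Extend scalars to $B[\omega]=B[T]/(T^2+T+1)$, keeping the same names for the modules. The element $s=\omega-\omega^2$ is a unit, because $s^2=-3$. Hence $E=E_+\oplus E_-$, where $\sigma$ acts on $E_\pm$ by $\omega^{\pm1}$, and $\rho$ exchanges the two summands. There are therefore isomorphisms $E'\to E_\pm$, $x\mapsto x_\pm$, with $\rho x_+=x_-$ and
\begin{equation}\label{change}
x=s(x_+-x_-),\qquad \tau x=-\sigma x=-s(\omega x_+-\omega^2x_-).
\end{equation}
This substitution is invertible. As $B[\omega]$ is free over $B$, it follows that $E=E'\oplus\tau E'$ already over $B$, and that $E'$ has rank $2$.

Choose a generator $t$ of $L$ and a basis $v_1,v_2$ of $E'$ over $B$. Put $u=t/s$, and define $[x,y]$ by $x\wedge y=[x,y]\,v_1\wedge v_2$.

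\stmt{Lemma}\label{tables}{\em Multiplications on $A$ correspond bijectively to quintuples
\[
m,k\in B,\qquad \phi\in\End(E'),\qquad \psi:S^2E'\to E',\qquad q:S^2E'\to B.
\]
With the notation $\psi_xy=\psi(x,y)$, the products are
\begin{equation}\label{table}
\begin{aligned}
t^2&=-3m,& xy&=6q(x,y)+(1-2\tau)\psi_xy,\\
tx&=(1-2\tau)\phi x,\qquad& x\cdot\tau y&=3q(x,y)+3k[x,y]t-(1+\tau)\psi_xy
\end{aligned}
\end{equation}
for $x,y\in E'$, together with their images under $\tau$. Over $B[\omega]$ the same multiplication reads
\begin{equation}\label{graded}
\begin{aligned}
u^2&=m,& x_\pm y_\pm&=(\psi_xy)_\mp,\\
ux_\pm&=\pm(\phi x)_\pm,\qquad& x_+y_-&=q(x,y)+k[x,y]u.
\end{aligned}
\end{equation}}

\begin{proof}
Work first over $B[\omega]$. A product is $\sigma$-equivariant exactly when it respects the $\mathbb{Z}/3\mathbb{Z}$-grading with pieces $\langle1,u\rangle$, $E_+$, $E_-$. The involution $\rho$ negates $u$ and exchanges $x_+$ with $x_-$. So $\rho$-equivariance says three things: $u^2$ is a scalar; the lower signs in \eqref{graded} involve the same $\phi$ and $\psi$ as the upper ones; and the coefficients of $1$ and $u$ in $x_+y_-$ are respectively symmetric and alternating. Thus \eqref{graded} is the general multiplication.

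By \eqref{change},
\[
(1-2\tau)x=-3(x_++x_-),\qquad (1+\tau)x=-3(\omega^2x_++\omega x_-),
\]
and substituting \eqref{change} into \eqref{graded} gives \eqref{table}. The longest of the four entries is
\begin{align*}
x\cdot\tau y&=3(x_+-x_-)(\omega y_+-\omega^2y_-)\\
&=3q(x,y)+3k[x,y]su+3\bigl(\omega^2(\psi_xy)_++\omega(\psi_xy)_-\bigr).
\end{align*}
Finally, \eqref{table} shows that a multiplication is defined over $B$ if and only if its quintuple is.
\end{proof}

We need two standard identities for an endomorphism $T$ of a free module of rank $2$. The first is
\begin{equation}\label{sym}
Tx\wedge y-Ty\wedge x=\tr(T)\,x\wedge y.
\end{equation}
Thus $T$ is traceless if and only if $[Tx,y]$ is symmetric in $x,y$, that is, $[Tx,y]=-[x,Ty]$. The second is the Cayley--Hamilton identity $T^2-\tr(T)T+\det T=0$. For traceless $T$ it gives $T^2=-\det T=\frac12\tr(T^2)$, and so, by polarization,
\begin{equation}\label{CH}
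ST+TS=\tr(ST)\qquad\text{for traceless }S,T.
\end{equation}

\section{Local Analysis}

Fix a multiplication on $A$, with its quintuple. The whole proof rests on the following proposition.

\stmt{Proposition}\label{local}{\em Consider the following identities in $\End(E')$, for all $x,y\in E'$:
\[
\textup{(a)}\ \ \phi^2=m,\qquad
\textup{(b)}\ \ \phi\psi_x=-\psi_x\phi,\qquad
\textup{(c)}\ \ \psi_y\psi_x=q(x,y)+k[x,y]\phi.
\]
\begin{itemize}
\item[(i)] If $A$ is associative, then \textup{(a)--(c)} hold.
\item[(ii)] If $A$ is associative and reduced, then $\phi$ and all $\psi_x$ are traceless, and $\det\phi\neq0$.
\item[(iii)] If $\phi$ and all $\psi_x$ are traceless and \textup{(a)--(c)} hold, then $A$ is associative.
\end{itemize}}

\begin{proof}
(i) A commutative product is associative exactly when the three ways of multiplying any three elements agree. This may be tested over $B[\omega]$, on elements of the form $u$ and $x_\pm$. The triple $(u,u,u)$ imposes nothing. Up to order and the action of $\rho$, five types remain. By \eqref{graded}, they impose the following conditions for all $x,y,z$:
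\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l@{\qquad}l}
(u,u,x_+): & mx=\phi^2x,\\
(u,x_+,y_+): & -\phi\psi_xy=\psi_x\phi y,\\
(x_+,y_-,z_+): & \psi_y\psi_xz=q(x,y)z+k[x,y]\phi z,\\
(u,x_+,y_-): & u(x_+y_-)=(\phi x)_+y_-=-x_+(\phi y)_-,\\
(x_+,y_+,z_+): & z_+(\psi_xy)_-=y_+(\psi_xz)_-.
\end{array}
\]
(Where only two products are compared, the third is obtained by exchanging two elements of the same type.) The first three rows are (a)--(c).

(ii) Work over the fraction field of $B$. Since $t^2\ne0$ we have $m\neq0$, so $\phi$ is invertible by (a). By (b), $\psi_x$ is conjugate to $-\psi_x$, and hence is traceless. Cayley--Hamilton and (a) give $\tr(\phi)\phi=m+\det\phi$. If $\tr\phi$ were nonzero, $\phi$ would be a nonzero scalar. Then (b) would give $\psi=0$, (c) would give $q(x,x)=0$, and \eqref{table} would give $x^2=0$ for all $x\in E'$, a contradiction.

(iii) We must deduce the last two rows. Since $\psi_xz=\psi_zx$, identity (c) gives
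\[
q(x,y)z+k[x,y]\phi z=q(z,y)x+k[z,y]\phi x.
\]
Regard both sides as linear maps of $z$ and take traces. The result is $2q(x,y)=q(x,y)+k[\phi x,y]$, and therefore
\begin{equation}\label{p}
x_+y_-=k\bigl([\phi x,y]+[x,y]u\bigr).
\end{equation}
By \eqref{p}, (a) and \eqref{sym}, each term in the fourth row equals $k(m[x,y]+[\phi x,y]u)$. For the fifth row, \eqref{p} and \eqref{sym} give
\[
z_+(\psi_xy)_-=k\bigl([\phi\psi_xy,z]-[\psi_xy,z]u\bigr).
\]
Here $\psi_x$ is traceless by hypothesis and $\phi\psi_x$ is traceless by (b). So the right side is symmetric in $y$ and $z$, by \eqref{sym}.
\end{proof}

\section{Global Analysis}\label{global}

It remains to write down the maps of the theorem. We define them directly on $X$, so nothing has to be glued. As in \cite{easton}, they are not all linear. By a \emph{morphism} we mean a map compatible with restriction to nonempty open sets and with isomorphisms of $(\cL,\cE)$, and by its \emph{kernel} the preimage of $0$.

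\stmt{Definition} Let $\Cov$ be the set of associative multiplications on $\cA$, and $\Cov^0$ the subset of those with integral spectrum. Following \cite{easton}, put
\begin{align*}
\Build&=\textstyle\Hom(\cL\otimes S^2\cE',\bigwedge^2\cE')\oplus\Hom(S^3\cE',\bigwedge^2\cE')\oplus\Hom(\bigwedge^2\cE',\cL),\\
\Compat&=\textstyle\Hom(\cL\otimes\cE',\Oh_X)\oplus\Hom(\cL\otimes\bigwedge^2\cE',\Oh_X).
\end{align*}
(In the second line we have cancelled an invertible factor $(\bigwedge^2\cE')^{\otimes2}$ from the source and target of each $\Hom$.) The wedge pairing on $\cE'$ is perfect. So by \eqref{sym}, the rules
\[
\Phi(l\otimes xy)=\phi_lx\wedge y,\qquad \Psi(xyz)=\psi_xy\wedge z
\]
identify the elements $(\Phi,\Psi,\Xi)$ of $\Build$ with the triples $D=(\phi,\psi,\Xi)$ described in the introduction. Call $D$ \emph{nondegenerate} if $\det\phi_t\neq0$ for a local generator $t$ of $\cL$. As $X$ is integral, this does not depend on $t$ or on the open set where it is defined.

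\stmt{Definition} For $D\in\Build$, let $\bB(D)\in\Hom(S^2\cA,\cA)$ be the multiplication with
\begin{align*}
ll'&=-\tfrac32\tr(\phi_l\phi_{l'}),& xy&=3\tr(\psi_x\psi_y)+(1-2\tau)\psi_xy,\\
lx&=(1-2\tau)\phi_lx,& x\cdot\tau y&=\tfrac32\tr(\psi_x\psi_y)+\Xi(x\wedge y)-(1+\tau)\psi_xy.
\end{align*}
Locally this is the multiplication \eqref{table} with $\phi=\phi_t$, $\Xi(x\wedge y)=3k[x,y]t$, and
\begin{equation}\label{mq}
m=\tfrac12\tr(\phi^2),\qquad q(x,y)=\tfrac12\tr(\psi_x\psi_y).
\end{equation}
Define traceless endomorphisms of $\cE'$ by
\[
\Delta_D(x\wedge y)=\tfrac32(\psi_y\psi_x-\psi_x\psi_y)-\phi_{\Xi(x\wedge y)},
\]
and define $\bA=(\bA_1,\bA_2):\Build\to\Compat$ by
\[
\bA_1(D)(l\otimes x)=-\tr(\phi_l\psi_x),\qquad
\bA_2(D)(l\otimes x\wedge y)=\tfrac12\tr\bigl(\phi_l\,\Delta_D(x\wedge y)\bigr).
\]
Finally, for a multiplication $\mu$ let $\bF(\mu)=(\phi,\psi,\Xi)$, where $\phi_lx$ and $\psi_xy$ are the $\cE'$-components of $lx$ and $xy$, and $\Xi(x\wedge y)$ is the $\cL$-component of $x\cdot\tau y$. The last expression is alternating by Lemma \ref{tables}.

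\stmt{Main Theorem}\label{main}{\em Let $X$ and $\cA$ be as in Section \ref{prelim}.
\begin{itemize}
\item[(i)] If $\mu\in\Cov^0$, then $\bF(\mu)$ is a nondegenerate element of $\ker\bA\subset\Build$, and $\bB(\bF(\mu))=\mu$.
\item[(ii)] For any $D\in\Build$, we have $\bB(D)\in\Cov$ if and only if $\bA_1(D)=0$ and $\Delta_D=0$. In that case $D\in\ker\bA$, and $\mathbf{Spec}_X\cA\to X$ is a flat $S_3$-cover.
\item[(iii)] If $D\in\ker\bA$ is nondegenerate, then $\Delta_D=0$, so that $\bB(D)\in\Cov$.
\end{itemize}}

\begin{proof}
We may work on $\Spec B$. Write $\Delta=\Delta_D(v_1\wedge v_2)$. When $\phi$ and the $\psi_x$ are traceless, \eqref{CH} translates the identities of Proposition \ref{local} as follows. Identity (a) and the part of (c) symmetric in $x,y$ become \eqref{mq}. Identity (b) becomes $\bA_1(D)=0$. The alternating part of (c) becomes $\Delta=0$. In short,
\begin{equation}\label{dictionary}
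\text{(a)--(c)}\quad\Longleftrightarrow\quad
\text{\eqref{mq} holds},\quad\bA_1(D)=0,\quad\Delta=0.
\end{equation}
Note also that $\Delta=0$ implies $\bA_2(D)=0$.

(i) By Proposition \ref{local}(ii), $D=\bF(\mu)$ is a nondegenerate element of $\Build$. By Proposition \ref{local}(i) and \eqref{dictionary}, $\bA(D)=0$ and \eqref{mq} holds. The latter says that $\mu=\bB(D)$.

(ii) The multiplication $\bB(D)$ satisfies \eqref{mq} by definition, so the equivalence follows from \eqref{dictionary} and Proposition \ref{local}(i),(iii). The algebra $\cA$ is finite and locally free, with invariants $\Oh_X$. The action is faithful, because $\sigma$ acts nontrivially and lies in every nontrivial normal subgroup of $S_3$.

(iii) By \eqref{CH}, $\bA_1(D)=0$ says that $\phi$ anticommutes with every $\psi_x$. Hence $\phi$ commutes with every $\psi_y\psi_x$, and so with $\Delta$. By \eqref{CH} again, $\bA_2(D)=0$ says that $\phi$ anticommutes with $\Delta$. Thus $2\phi\Delta=0$. Since $\det\phi\ne0$ and $B$ is a domain, $\Delta=0$.
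\end{proof}

The statement of \cite[Theorem 4.14]{easton} follows at once.

\stmt{Corollary}\label{verbatim}{\em There are morphisms
\begin{gather*}
\bF:\Cov^0\to\Build,\qquad \bA:\Build\to\Compat,\\
\bB':\Build\to\Hom(S^2\cA,\cA)
\end{gather*}
such that $\bF$ takes values in $\ker\bA$, and $\bB'$ carries all of $\ker\bA$ into $\Cov$. Moreover, $\bB'\circ\bF$ is the identity.}

\begin{proof}
Put $\bB'(D)=\bB(0)$ if $\bA(D)=0$ and $\Delta_D\neq0$, and $\bB'(D)=\bB(D)$ otherwise. This is a morphism, because the vanishing of a section of a locally free sheaf on an integral scheme can be tested on any nonempty open set. Now apply Theorem \ref{main}.
\end{proof}

By Theorem \ref{main}(ii), we have altered $\bB$ only at those points of $\ker\bA$ where its value is not associative. A more natural repair is to keep $\bB$ and replace $\bA$ by $D\mapsto(\bA_1(D),\Delta_D)$, enlarging its target. The kernel of this map is exactly $\bB^{-1}(\Cov)$, so the conclusions of the corollary hold again.

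\para{Remark}\label{compare} The maps $\bF$, $\bB$ and $\bA$ are those of \cite{easton}. To see this, use the coordinates of \cite[Corollary 3.5]{easton}, in which $h=3k$ and
\[
\phi=\begin{pmatrix}a&c\\b&-a\end{pmatrix},\qquad
\psi_{v_1}=\begin{pmatrix}d&-g\\e&-d\end{pmatrix},\qquad
\psi_{v_2}=\begin{pmatrix}-g&f\\-d&g\end{pmatrix}.
\]
Then \eqref{mq} gives $m=a^2+bc$ and
\[
q(v_1,v_1)=d^2-eg,\qquad q(v_1,v_2)=\tfrac12(ef-dg),\qquad q(v_2,v_2)=g^2-df,
\]
so \eqref{table} is the table of \cite[Proposition 3.3]{easton}. Also
\[
\Delta=\frac32\begin{pmatrix}ef-dg&2(g^2-df)\\2(eg-d^2)&dg-ef\end{pmatrix}-h\phi.
\]
The components of $\bA$ are therefore $bg-2ad-ce$, $\ 2ag+cd-bf$, and
\[
\tfrac32\bigl(a(ef-dg)+b(g^2-df)+c(eg-d^2)\bigr)-h(a^2+bc),
\]
which are the polynomials of \cite[Lemmas 4.6 and 4.7]{easton}.

\para{Remark}\label{example} Some correction for degenerate data is unavoidable. Take $d=1$ and the other seven coordinates zero. Then $\bA(D)=0$. In $\bB(D)$ we have $tE=0$ and $v_1^2=6+v_1-2\tau v_1$, so
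\[
t(v_1^2)=6t\neq0=(tv_1)v_1.
\]
No other morphism to $\Compat$ could exclude this datum. Indeed, the automorphism $-1$ of $\cL$ fixes $D$ and acts by $-1$ on $\Compat$, so every such morphism vanishes at $D$.

\para{Closing remarks} The proof of Theorem \ref{main}(i) needs only that the cover be reduced, and the proof of Theorem \ref{main}(ii) works over any nonempty scheme on which $6$ is invertible. It is clear from the definitions that $\bF(\bB(D))=D$. Together with Theorem \ref{main}(i), this shows that $\bF$ and $\bB$ are inverse bijections between $\Cov^0$ and its image, a point raised at the end of \cite{easton}. The covers not produced by $\bB$, and the geometry of the stack of all $S_3$-covers, are described in \cite{tonini}.

\end{document}
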